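\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\def\revs{revolutionaries}
\def\rev{revolutionary}
\def\FL#1{\left\lfloor #1 \right\rfloor}
\def\sgmr{\sigma(G,m,r)}

\begin{document}

\title{Revolutionaries and spies: A short proof that\\ webbed trees are spy-good}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the game of Revolutionaries and Spies, $r$ \revs\ move on a graph and try
to gather $m$ of their number at a vertex with no spy.  Butterfield, Cranston,
Puleo, West, and Zamani proved that $\FL{r/m}$ spies can prevent this on any
{\it webbed tree}, that is, a rooted tree with extra edges allowed between
siblings.  We give a short proof, consisting of a greedy placement of the spies
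and one application of Hall's Theorem.

The proof needs only a tree on the vertex set in which every closed
neighborhood of the graph is connected.  It therefore also covers interval
graphs.  Moreover, this condition characterizes the graphs on which $\FL{r/m}$
spies suffice for all $r$ and $m$.
\end{abstract}

\baselineskip16pt

\section{Introduction}

Revolutionaries and Spies is a game of perfect information between $r$
{\it\revs} and $s$ {\it spies} on a finite graph $G$.  In round $0$ the \revs\
choose vertices, and the spies choose theirs in reply; players may share a
vertex.  In every later round the \revs\ move first and the spies second, with
each player staying put or crossing one edge.  A vertex holding at least $m$
\revs\ hosts a {\it meeting}, which is {\it guarded} if the vertex also holds a
spy.  The spies win if every round ends with all meetings guarded.  We write
$\sgmr$ for the least number of spies that can win.

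When $\FL{r/m}\le|V(G)|$, the \revs\ can open with meetings at $\FL{r/m}$
different vertices, so $\sgmr\ge\FL{r/m}$.  Following Butterfield, Cranston,
Puleo, West, and Zamani~\cite{BCPWZ}, call $G$ {\it spy-good} if equality holds
whenever $r/m<|V(G)|$.  (We do not impose their further convention that
$r-m+1\le|V(G)|$.)

The game is due to Beck.  Smyth showed that trees are spy-good, and Cranston,
Smyth, and West~\cite{CSW} published a proof.  Howard and Smyth~\cite{HS}
observed that the property passes to distance powers and asked which graphs
have it.  The main theorem of~\cite{BCPWZ} on spy-good graphs (Theorem~2.5
there) says that every webbed tree is spy-good.  Here a {\it webbed tree} is a
graph obtained from a rooted tree by adding edges between vertices with a
common parent; trees and graphs with a dominating vertex are examples.

The proof in~\cite{BCPWZ}, the only earlier one that we know, has two stages.
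The first uses Hall's Theorem to settle graphs with a dominating vertex.  The
second sets up an imagined game on each vertex together with its children.  It
divides the spies among these games, invents suitable numbers of \revs\ for
them, and verifies that the local answers combine to restore a global formula.

In Section~\ref{websec} we prove the theorem in one stage.  The spies keep a
single condition: each subtree holds at least $\FL{r_0/m}$ spies, where $r_0$
is the number of \revs\ in it.  A greedy procedure yields a placement with this
property, and a short count verifies Hall's Condition for moving from one such
placement to the next.  No local games are needed, and trees and dominating
vertices get no separate treatment.

Several ingredients come from earlier work.  Our greedy placement is the one
given by a formula in~\cite{CSW} and reused in~\cite{BCPWZ}.  Matching spies to
destinations by Hall's Theorem, and the language of stable positions, come
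from~\cite{BCPWZ}.  Adding imaginary stationary \revs\ is a device found
in~\cite{HS}.  What is new is the use of the subtree inequalities as the
invariant, together with the count that checks Hall's Condition on the whole
graph at once.

Section~\ref{goodsec}, which is not needed for the main theorem, shows how far
the argument reaches.  It applies to interval graphs, as the authors
of~\cite{BCPWZ} expected a spy strategy would.  In fact it applies to every
spy-good graph, which answers the question raised in~\cite{HS} and repeated
in~\cite{BCPWZ}.

\section{Compatible Trees and Webbed Trees}\label{websec}

Let $V=V(G)$.  Write $N[v]$ for the set consisting of $v$ and its neighbors in
$G$, and let $N[Z]=\bigcup_{v\in Z}N[v]$.  In a given position, $r(X)$ and
$s(X)$ denote the numbers of \revs\ and spies on a set $X\subseteq V$.  The only
result we quote in this section is Hall's Theorem~\cite{Hall}: a bipartite graph
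has a matching covering one part if every subset $S$ of that part has at least
$|S|$ neighbors.

\begin{defin}\label{stabledef}
Fix a tree $T$ with vertex set $V$.  A {\it subtree} is a nonempty subset of
$V$ that induces a connected subgraph of $T$.  The tree $T$ is {\it compatible}
with $G$ if $N[v]$ is a subtree for every $v\in V$.  A position is {\it stable}
if $s(X)\ge\FL{r(X)/m}$ for every subtree $X$; equivalently,
\begin{equation}\label{stable}
r(X)\le m\,s(X)+m-1\qquad\text{for every subtree }X.
\end{equation}
\end{defin}

Single vertices are subtrees, so all meetings in a stable position are guarded.

\begin{lem}\label{place}
Wherever the $r$ \revs\ stand, $\FL{r/m}$ spies can be placed so that the
position is stable.
\end{lem}
\begin{proof}
Root $T$ and process the vertices, children before parents.  At $v$, list the
\revs\ standing at $v$ and those left over at its children.  Form as many
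disjoint groups of $m$ from this list as possible, and put one spy on $v$ for
each group.  At most $m-1$ \revs\ are left over at $v$.  In particular this
holds at the root, so exactly $\FL{r/m}$ spies are used.

A \rev\ standing in a subtree $X$ either joins one of the $s(X)$ groups formed
in $X$ or is left over at the vertex of $X$ nearest the root.  This proves
(\ref{stable}).
\end{proof}

\begin{thm}\label{compat}
If $G$ has a compatible tree $T$, then $\sgmr\le\FL{r/m}$.
\end{thm}
\begin{proof}
Let $s=\FL{r/m}$.  The spies may imagine extra \revs\ who never move, so we may
assume that $r=ms+m-1$.  We show that $s$ spies can end every round in a stable
position.  Lemma~\ref{place} handles round $0$.

Suppose that a round starts in a stable position, with counts $r(\cdot)$ and
$s(\cdot)$.  Let $r'(\cdot)$ count the \revs\ after their move, and let
$s'(\cdot)$ be the placement of $s$ spies that Lemma~\ref{place} provides for
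them.  Create $s'(v)$ slots at each vertex $v$, each of which can be filled by
any spy now in $N[v]$.  By Hall's Theorem, the spies can move to fill all the
slots provided that
\begin{equation}\label{hall}
s'(Z)\le s(N[Z])\qquad\text{for every nonempty }Z\subseteq V.
\end{equation}

Let $U=N[Z]$.  For $z\in Z$, the subtree $N[z]$ lies in one component of
$T[U]$.  The components are thus the sets $N[Z_i]$ for some partition of $Z$
into sets $Z_i$, and the inequalities (\ref{hall}) for these sets sum to the
one for $Z$.  Hence we may assume that $U$ is a subtree.

If $B$ is a component of $T-U$, then $V-B$ is a subtree, since every other
component is attached to $U$.  Subtracting (\ref{stable}) for $V-B$ from
$r=ms+m-1$ gives
\begin{equation}\label{branch}
r(B)\ge m\,s(B).
\end{equation}

Now let $C$ be a component of $T-Z$.  For $v\in C-U$, the subtree $N[v]$
contains $v$ and avoids $Z$, so it lies in $C$.  Thus every \rev\ who started
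the round in $C-U$ is still in $C$.  Since $Z\subseteq U$, the set $C-U$ is a
union of components of $T-U$, and (\ref{branch}) yields
$$
r'(C)\ge r(C-U)\ge m\,s(C-U).
$$
The new placement is stable, so $s'(C)\ge s(C-U)$.  Summing over all $C$ gives
$s'(V-Z)\ge s(V-U)$.  Both placements have $s$ spies, so this is (\ref{hall}).
\end{proof}

\begin{thm}[Butterfield, Cranston, Puleo, West, and Zamani~\cite{BCPWZ}]
\label{webbed}
Every webbed tree $G$ satisfies $\sgmr=\FL{r/m}$ whenever $\FL{r/m}\le|V(G)|$.
\end{thm}
\begin{proof}
Let $T$ be the rooted tree from which $G$ is built.  A neighbor of $v$ in $G$
is either a neighbor of $v$ in $T$ or a sibling of $v$.  In the second case it
is joined to $v$ in $T$ through their parent, which lies in $N[v]$.  Hence $T$
is compatible with $G$, and Theorem~\ref{compat} gives the upper bound.  The
lower bound was noted in the introduction.
\end{proof}

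\section{Spy-good Graphs}\label{goodsec}

Compatible trees are well known in structural graph theory: a connected graph
has one exactly when it is {\it dually chordal} (see Brandst\"adt, Dragan,
Chepoi, and Voloshin~\cite{BDCV}).  Our definition does not require $T$ to be a
subgraph of $G$, so it also allows disconnected graphs.

We first consider interval graphs, the intersection graphs of finite families
of closed real intervals.  They are mentioned in the summaries of~\cite{BCPWZ}
given in~\cite{CSW,HS}.  However, \cite{BCPWZ} points out that they need not be
webbed trees and states only as a belief that they are all spy-good.  They are
known to have compatible trees; we include a construction for completeness.

\begin{cor}\label{interval}
Every interval graph is spy-good.
\end{cor}
\begin{proof}
Order the vertices by the left endpoints of their intervals.  Form $T$ by
giving each vertex after the first a parent, namely an earlier vertex whose
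interval extends farthest to the right.

For a real number $x$, let $K_x$ be the set of vertices whose intervals contain
$x$.  If $v\in K_x$ is not the first vertex of $K_x$, then the interval of its
parent starts at or before $x$ and ends at or after $x$, so the parent is in
$K_x$.  Hence each nonempty $K_x$ is a subtree.  Now $N[v]$ is the union of the
subtrees $K_x$ that contain $v$, so it is a subtree, and Theorem~\ref{compat}
applies.
\end{proof}

For the converse of Theorem~\ref{compat} we use a classical description of
families of subtrees.  A graph is {\it chordal} if it has no induced cycle of
length at least $4$.

\begin{thm}[Duchet~\cite{D}, Flament~\cite{F}, Slater~\cite{S}]\label{hypertree}
Let $\mathcal F$ be a family of nonempty subsets of a finite set $V$.  There is
a tree on $V$ in which all members of $\mathcal F$ are subtrees if and only if
(a) every pairwise intersecting subfamily of $\mathcal F$ has a common element,
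and (b) the intersection graph of $\mathcal F$ is chordal.
\end{thm}

\begin{thm}\label{char}
A graph is spy-good if and only if it has a compatible tree.
\end{thm}
\begin{proof}
Sufficiency is Theorem~\ref{compat}.  If $G$ has no compatible tree, then its
closed neighborhoods violate (a) or (b) in Theorem~\ref{hypertree}.  In each
case we choose $m$ and $r$ with $r/m<|V|$ such that the \revs\ defeat
$\FL{r/m}$ spies.  Write $N_i$ for $N[v_i]$.

{\bf Case 1:} {\it Condition (a) fails.}
Take a smallest pairwise intersecting family $N_1,\ldots,N_k$ with no common
vertex; note that $3\le k\le|V|$.  By minimality, for each $i$ some vertex $u_i$
lies in every $N_j$ with $j\ne i$.  Let $r=k$ and $m=k-1$, so that there is one
spy.  The $i$th \rev\ starts at $u_i$.  The spy starts outside $N_j$ for some
$j$, and all \revs\ but the $j$th win by moving to $v_j$.

{\bf Case 2:} {\it Condition (b) fails.}
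Let $N_1,\ldots,N_k$ form an induced cycle in the intersection graph, with
$4\le k\le|V|$ and indices taken modulo $k$.  No vertex lies in three of these
sets.  Choose $u_i\in N_i\cap N_{i+1}$ for each $i$; these vertices are
distinct.  Let $m=2$ and $r=2k-3$, so that there are $k-2$ spies.  One \rev\
starts at $u_{k-1}$, and two start at each of $v_1,\ldots,v_{k-2}$.  The spies
are forced to occupy $v_1,\ldots,v_{k-2}$.

In round $1$, each pair splits: the two \revs\ at $v_i$ go to $u_{i-1}$ and
$u_i$.  The \rev\ at $u_{k-1}$ waits.  This creates meetings at
$u_1,\ldots,u_{k-3}$ and leaves one \rev\ at each of $u_{k-2},u_{k-1},u_k$.  The
$k-3$ spies who guard the meetings each lie in two of $N_1,\ldots,N_{k-2}$, and
hence in neither $N_{k-1}$ nor $N_k$.  The remaining spy lies in at least one
of $N_1,\ldots,N_{k-2}$, and hence not in both $N_{k-1}$ and $N_k$.  Thus $N_j$
contains no spy for some $j\in\{k-1,k\}$.  The \revs\ at $u_{j-1}$ and $u_j$
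win by moving to $v_j$ in round $2$.
\end{proof}

\end{document}
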